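\documentclass[12pt]{amsart}

\usepackage{fullpage,amssymb,enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\Lbar}{\overline{\Lambda}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
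\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A linear bound for prime power isogenies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Fix an odd prime~$p$. We show that a cyclic $p$-power isogeny of a non-CM elliptic
  curve over a number field of degree~$d$ in which $p$ is unramified has degree~$O_p(d)$,
  and that this is best possible. For general number fields our bound depends
  on the ramification at~$p$ and is $O_p(d^3)$ at worst. The proof is a Chabauty argument
  at~$p$, carried out uniformly in the tower~$X_0(p^n)$, with differentials that are
  supplied by Selmer groups. We give an application to the index of the projective
  $p$-adic Galois image.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

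\section{Introduction}

Let $p$ be a prime. Suppose that we want to bound the degree~$p^n$ of a cyclic isogeny
of a non-CM elliptic curve over a number field of degree~$d$, in terms of $p$ and~$d$ alone.
(`Non-CM' always refers to the geometric endomorphism ring.)
The standard argument has three steps.

\begin{enumerate}[1.]\addtolength{\itemsep}{3pt}
  \item The gonality of~$X_0(p^m)$ is at least a constant times~$p^m$~\cite{Abramovich}.
  \item By Faltings' theorem on subvarieties of abelian varieties, $X_0(p^m)$ has
        only finitely many points of degree $\le d$ once its gonality exceeds~$2d$~\cite{Frey}.
  \item By Serre's open image theorem, each non-CM point among these lifts to a point
        of degree $\le d$ on~$X_0(p^n)$ for only finitely many~$n$.
\end{enumerate}

Results of this kind go back to Manin~\cite{Manin}. Their analogues for the whole $p$-adic
Galois image are due to Arai~\cite{Arai} over a fixed field and to Cadoret and
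Tamagawa~\cite{CT} in bounded degree; see also~\cite{ClarkPollack}.

Step~1 suggests that the bound should be linear in~$d$. However, Step~2 gives no control
over the exceptional points, so the argument yields no rate of growth at all.
Isogeny estimates~\cite{GR} are polynomial in~$d$, but they involve the height of the curve.
There are good bounds for curves isogenous to one with rational
$j$-invariant~\cite{CremonaNajman}. The method of formal immersions gives
explicit bounds, exponential in~$d$, for torsion points~\cite{Merel,Parent}; it needs
the point to reduce to a cusp, which an isogeny does not force.
We are not aware of a bound in the literature with a specified growth in~$d$ for isogenies of
arbitrary non-CM curves, even over fields unramified at~$p$. We prove the following.

\begin{theorem} \label{T:main}
  For every odd prime~$p$ there is a constant~$C(p)$ with the following property.
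  Let $F$ be a number field of degree~$d$. Let $e$ be the largest ramification index of
  a place of~$F$ above~$p$, and let $e_p$ be the largest power of~$p$ that divides
  the ramification index of such a place. If a non-CM elliptic curve over~$F$ has
  an $F$-rational cyclic isogeny of degree~$p^n$, then
  \[ p^n \le C(p) \max\{e_p^2\, d,\; e^2\} . \]
  In particular, $p^n \le C(p)\, d$ if $p$ is unramified in~$F$, and $p^n \le C(p)\, d^3$ in all cases.
\end{theorem}

So for fields unramified at~$p$, the finite set in Step~2 consists of cusps and CM~points
as soon as the gonality exceeds a constant times~$d$. This is sharp.

\begin{theorem} \label{T:sharp}
  Let $p$ be an odd prime and $n \ge 2$. The least degree of a non-cuspidal non-CM point
  on~$X_0(p^n)$ whose field of definition is unramified at~$p$ lies between
  $p^n/C(p)$ and~$2p^{n+1}$.
\end{theorem}

We also obtain a uniform open image theorem with the optimal dependence on~$d$.

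\begin{theorem} \label{T:image}
  Let $p$ be an odd prime and $e \ge 1$. Let $F$ be a number field of degree~$d$ whose
  places above~$p$ have ramification index~$\le e$. Let $E/F$ be a non-CM elliptic curve
  with potentially ordinary or potentially multiplicative reduction at one or more of these
  places. Then the image of $\Gal(\overline{F}/F)$ in $\PGL(T_p E)$ has index at most $C(p,e)\, d$.
\end{theorem}

We do not make the constants explicit, and we do not treat $p = 2$. Nor do we prove
a linear bound for arbitrarily ramified fields; Remark~\ref{R:nonsplit} explains what
this would entail.

The proof is a Chabauty argument at the bad prime~$p$. If $f$ is a newform of level~$p^n$
whose abelian variety has rank zero, then the integral of~$f$ over a rational divisor of
degree zero vanishes. The difficulty is that we do not know which forms have rank zero,
and we need enough of them to separate a constant times~$p^n$ points modulo~$p$.
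We get around this by showing that a Selmer group of dimension~$\ge 2$ confines an eigenform to a
closed subset of the spectrum of the big Hecke algebra. This subset does not depend on~$n$,
and it is small because of Jin's recent non-vanishing theorem in level one~\cite{Jin}.
An estimate for two-sided ideals in an Iwasawa algebra then shows that discarding these
eigenforms costs only a bounded number of steps in the tower.

Several of the ideas come from earlier work. The use of rank zero quotients is due to
Mazur~\cite{Mazur}; for Chabauty's method on symmetric powers see~\cite{Siksek}.
The technique of scaling a $p$-adic logarithm until it is primitive and comparing
its reduction with information from a Selmer group is due to McCallum~\cite{McCallum},
Poonen and Stoll~\cite{PoonenStoll} and Stoll~\cite{Stoll}. Integrals on the ordinary locus
are expressed through $p$-depleted $q$-expansions as in~\cite{BDP}. Our Theorem~\ref{T:dense}
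is related to the density results for eigenforms of prescribed local type in~\cite{EP}.

Section~\ref{S:ideals} contains the ring theory, and Section~\ref{S:selmer} applies it
to forms of rank zero. In Section~\ref{S:integrals} we carry out the Chabauty argument.
Theorems \ref{T:main}, \ref{T:sharp} and~\ref{T:image} are proved in Sections
\ref{S:proof}, \ref{S:examples} and~\ref{S:image}, respectively.

Throughout, $p$ is an odd prime. Constants, including implied ones, depend only on~$p$
unless we say otherwise.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Two-sided ideals in the Iwasawa algebra} \label{S:ideals}

Let $G = \PGL_2(\Z_p)$, and for $m \ge 1$ let $K_m$ be the kernel of $G \to \PGL_2(\Z/p^m\Z)$.
The group~$K_1$ is uniform of dimension~$3$ and is isomorphic to the first congruence
subgroup of~$\SL_2(\Z_p)$. We set
\[ \Lambda = \Z_p[[G]], \qquad \Lambda_1 = \Z_p[[K_1]], \qquad
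   \Lbar = \F_p[[G]], \qquad \Lbar_1 = \F_p[[K_1]] . \]
We recall some facts from~\cite[Chapter~7]{DDMS}. These rings are Noetherian, and $\Lambda_1$
and~$\Lbar_1$ are local domains. The graded ring of~$\Lbar_1$ with respect to its maximal ideal is
$S = \F_p[X_1, X_2, X_3]$, where $X_i$ is the symbol of $\gamma_i - 1$ for generators
$\gamma_1, \gamma_2, \gamma_3$ of~$K_1$. So the order function~$v$ of this filtration is a
valuation. We have $v(x - 1) = p^{j-1}$ for $x \in K_j \setminus K_{j+1}$.
Since $[K_j, K_1] \subseteq K_{j+1}$, the Leibniz rule gives
\begin{equation} \label{E:comm}
  v(xb - bx) \ge v(b) + p^j - 1 \qquad \text{for $x \in K_j$ and $b \in \Lbar_1$.}
\end{equation}

Fix representatives~$g$ for~$G/K_1$, including~$1$. Each $a \in \Lbar$ is uniquely
a sum $\sum_g a_g g$ with \emph{components} $a_g \in \Lbar_1$, and we set $v(a) = \min_g v(a_g)$.
Then $v(ab) = v(a) + v(b)$ for $b \in \Lbar_1$. For $a \in \Lambda$, we write $v(a)$ for the value
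of~$v$ on the reduction of~$a$. Let $\fk_m$ be the kernel of $\Lbar \to \F_p[G/K_m]$.
It contains the elements $(\gamma_i - 1)^{p^{m-1}}$, so
\begin{equation} \label{E:deep}
  v(a) \ge 3p^{m-1} \quad\Longrightarrow\quad a \in \fk_m .
\end{equation}

\begin{lemma} \label{L:ideal}
  Let $\fa$ be a two-sided ideal of~$\Lbar$, and let $0 \neq a \in \fa$. Then
  $\fa \cap \Lbar_1 \neq 0$, and for all $m \ge 1$,
  \[ \dim_{\F_p} \Lbar/(\fa + \fk_m) \ll (v(a) + 1)\, p^{2m} . \]
\end{lemma}

\begin{proof}
  We show by descending induction on $j = [G : K_1], \ldots, 1$ that $\fa$ contains an
  element~$b$ with $v(b) \le v(a) + O(1)$ such that at most~$j$ of its components have valuation
  less than $v(b) + p^j - 1$. For $j = [G : K_1]$ we take $b = a$.

  Suppose that we have such a~$b$ for some $j \ge 2$. After multiplying it on the right by
  an element of~$G$, we can assume that $v(b_1) = v(b)$. Choose a representative $g_0 \neq 1$
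  with $v(b_{g_0})$ minimal. Since $G/K_1$ acts faithfully on~$K_j/K_{j+1}$, there is $x \in K_j$
  such that $y = g_0^{-1} x g_0$ is not congruent to~$x$ modulo~$K_{j+1}$.
  Then $v(x - y) = p^{j-1}$. The element $b' = xb - by \in \fa$ has components
  \[ b'_g = x b_g - b_g\, (g y g^{-1}) , \]
  so $v(b'_g) \ge v(b_g)$ for all~$g$. By~\eqref{E:comm}, we have $v(b'_{g_0}) \ge v(b) + p^j - 1$, and
  \[ v(b'_1) = v\bigl((x b_1 - b_1 x) + b_1 (x - y)\bigr) = v(b) + p^{j-1} . \]
  So $v(b') \le v(b) + p^{j-1}$, and at most $j-1$ components of~$b'$ have valuation less
  than $v(b) + p^j - 1$. As $v(b) + p^j - 1 \ge v(b') + p^{j-1} - 1$, this completes the induction.

  For $j = 1$ we obtain, after a further translation, an element of~$\fa$ whose symbol is a nonzero
  homogeneous polynomial $Q \in S$ of degree at most $v(a) + O(1)$. The graded module
  of~$\Lbar/\fa$ is then a quotient of $(S/QS)^{[G:K_1]}$. Hence $\Lbar/\fa$ is a torsion
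  $\Lbar_1$-module, which gives $\fa \cap \Lbar_1 \neq 0$. Similarly, the graded module of
  $\Lbar/(\fa + \fk_m)$ is a quotient of a sum of $[G : K_1]$ copies of
  $S/(Q, X_1^{p^{m-1}}, X_2^{p^{m-1}}, X_3^{p^{m-1}})$. Counting monomials that are not divisible
  by the leading monomial of~$Q$, we see that this ring has dimension at most $p^{2(m-1)} \deg Q$.
\end{proof}

We apply this to two families of representations of~$G$ over~$\Qpbar$. The first consists of
$W_k = \Sym^{k-2} \otimes \det^{1-k/2}$, for even $k \ge 4$.

\begin{lemma} \label{L:faithful}
  If $a \in \Lambda$ kills $W_k$ for all~$k$ divisible by~$4$, then $a = 0$.
\end{lemma}

\begin{proof}
  Let $\fa$ be the common annihilator, and assume that $\fa \neq 0$. Since $\Lambda/\fa$ has no
  $p$-torsion, the image of~$\fa$ in~$\Lbar$ is nonzero. By Lemma~\ref{L:ideal}, it meets~$\Lbar_1$
  in a nonzero two-sided ideal. By~\cite[Theorem~C]{AWZ}, every nonzero prime ideal of~$\Lbar_1$
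  is maximal, so every nonzero two-sided ideal has finite index. Therefore $\Lambda/\fa$ is finitely
  generated over~$\Z_p$. This is impossible, since the~$W_k$ are irreducible and have unbounded dimension.
\end{proof}

For the second family, let $m \ge 2$ and let $\chi \colon \Z_p^\times \to \Qpbar^\times$ be a
character of conductor~$p^m$. Let $\tau_\chi$ be the representation of~$G/K_m$ induced from
the character $\left(\begin{smallmatrix} a & b \\ 0 & d \end{smallmatrix}\right) \mapsto \chi(a/d)$.
It is irreducible and self-dual, of dimension $(p+1)p^{m-1}$, and
$\tau_\chi \cong \tau_{\chi'}$ only when $\chi' = \chi^{\pm 1}$. An irreducible smooth
representation of~$\PGL_2(\Q_p)$ that contains~$\tau_\chi$ is a principal series $\pi(\mu, \mu^{-1})$
with $\mu|_{\Z_p^\times} = \chi$. For these facts see~\cite{Casselman,Henniart}.

\begin{lemma} \label{L:types}
  There is $\kappa > 0$ such that the following holds for all $m \ge 2$. If $a \in \Lambda$
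  kills~$\tau_\chi$ for all~$\chi$ of conductor~$p^m$ with $\chi(-1) = -1$, then $v(a) \ge \kappa p^m - 1$.
\end{lemma}

\begin{proof}
  Let $\fa$ be the common annihilator of these representations. They fall into $\gg p^m$
  isomorphism classes, each of dimension~$\ge p^m$. So $\Lambda/\fa$ is a quotient of~$\Z_p[G/K_m]$
  of rank $\gg p^{3m}$. Now apply Lemma~\ref{L:ideal} to the image of~$\fa$ in~$\Lbar$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Selmer groups and forms of rank zero} \label{S:selmer}

All newforms in this paper have trivial character and coefficients in~$\Qpbar$.
We call a newform~$f$ of weight~$2$ \emph{good} if its root number is~$+1$ and the
associated abelian variety~$A_f$ has finitely many rational points. The aim of this section
is to show that the good forms of level~$p^{2m}$ determine Hecke operators modulo~$p$
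at a slightly lower level.

Let $\Gamma = \PSL_2(\Z) \subset G$, let $\mathfrak{H}$ be the upper half plane, and set
$Y_m = \Gamma \backslash (\mathfrak{H} \times G/K_m)$.
This is the open modular curve for~$\PGL_2$ of level~$K_m$; its identity component is~$Y(p^m)$.
Since $\Gamma = \Z/2\Z * \Z/3\Z$, the curve~$Y_m$ retracts onto a graph with edge set~$G/K_m$.
So $H_1(Y_m, \Z_p)$ is a saturated submodule of~$\Z_p[G/K_m]$, and the completed homology
\[ M = \varprojlim_m H_1(Y_m, \Z_p) = H_1(\Gamma, \Lambda) \]
is a right ideal of~$\Lambda$. In particular, it is finitely generated.
If $W$ is a finite-dimensional smooth or algebraic representation of~$G$ over~$\Qpbar$, then
\begin{equation} \label{E:control}
  M \otimes_\Lambda W \cong H_1(\Gamma, W) ,
\end{equation}
compatibly with the Hecke operators~$T_\ell$ for primes $\ell \neq p$; compare~\cite{Emerton}.
Indeed, the kernel and cokernel of the natural map are controlled by the groups
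$\Tor_i^\Lambda(H_0(\Gamma, \Lambda), W)$ for $i = 1, 2$. These are the continuous homology
groups of~$W$ for the closure of~$\Gamma$ in~$G$. They vanish by Lazard's comparison with
the homology of~$\mathfrak{sl}_2$~\cite{Lazard} and Whitehead's lemmas.

The Hecke action on $H_1(\Gamma, W)$ is semisimple. For smooth~$W$ its eigenvalues
come from Eisenstein series and newforms of weight~$2$ and $p$-power level. For $W = W_k$
they are $\ell^{1-k/2} a_\ell(f)$, where $f$ runs through the normalized eigenforms of level one and weight~$k$.

Let $\TT$ be the inverse limit of the $\Z_p$-algebras generated by the~$T_\ell$ on the
groups $H_1(Y_m, \Z_p)$. It acts continuously and $\Lambda$-linearly on~$M$. Let $\calG$ be the
Galois group of the maximal extension of~$\Q$ unramified outside $\{p, \infty\}$.
There is a continuous two-dimensional pseudo-character $\tr \colon \calG \to \TT$ that sends
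an arithmetic Frobenius at~$\ell$ to~$T_\ell$ and has cyclotomic determinant. The ring~$\TT$ is a finite
product of complete Noetherian local rings, each a quotient of a pseudo-deformation
ring~\cite{Chenevier}.

A \emph{point} of~$\TT$ is a continuous homomorphism $x \colon \TT \to \Qpbar$. We write $V_x$ for
the semisimple representation of~$\calG$ with trace $x \circ \tr$, we call $x$ (ir)reducible when $V_x$ is,
and we set
\[ h(x) = \dim H^1(\calG, V_x) . \]
Each cuspidal eigenform~$f$ of weight~$k$ as above gives an irreducible point~$x_f$, and $V_f = V_{x_f}$
is the central twist of its Galois representation. Eisenstein series give reducible points.
We will use the following results, in which $H^1_{\mathrm{f}}(\Q, V_f) \subseteq H^1(\calG, V_f)$
denotes the Bloch--Kato Selmer group.

\begin{theorem} \label{T:input} \strut
  \begin{enumerate}[\upshape(1)]\addtolength{\itemsep}{3pt}
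    \item \textup{(Jin, \cite[Theorem~1]{Jin}.)} If $f$ is a cuspidal eigenform of level one
          and weight~$k$ divisible by~$4$, then $L(f, k/2) \neq 0$.
    \item \textup{(Kato, \cite[Theorem~14.2]{Kato}.)} If $f$ is a newform of even weight~$k$
          with $L(f, k/2) \neq 0$, then $H^1_{\mathrm{f}}(\Q, V_f) = 0$.
    \item \textup{(Nekov\'a\v{r}, \cite[Theorem~B]{Nekovar}.)} If $f$ is a newform of weight~$2$
          and $p$ is odd, then the root number of~$f$ is $(-1)^{\dim H^1_{\mathrm{f}}(\Q, V_f)}$.
  \end{enumerate}
\end{theorem}

Let $J \subseteq \TT$ be the intersection of the kernels of the reducible points. Let $I \subseteq \TT$ be
the intersection of the kernels of the irreducible points~$x$ with $h(x) \ge 2$.

\begin{lemma} \label{L:closed}
  Let $y$ be an irreducible point. Then $y(J) \neq 0$. If $y(I) = 0$, then $h(y) \ge 2$.
\end{lemma}

\begin{proof}
  Choose $g_1, \ldots, g_4 \in \calG$ that map to a basis of~$\End(V_y)$, and set
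  $\delta = \det(\tr(g_i g_j))_{i,j}$. Then $y(\delta) \neq 0$ and $\delta \in J$, which gives the first claim.

  Assume that $y(I) = 0$. Let $A$ be the quotient of~$\TT$ by a prime ideal that is minimal over~$I$
  and contained in~$\ker y$. The points~$x$ of~$A$ with $x(\delta) \neq 0$ and $h(x) \ge 2$ are
  Zariski dense in its spectrum. Let $B$ be the quotient of~$A[\calG]$ by the kernel of the trace form.
  The map $b \mapsto (\tr(b g_i))_i$ embeds $B$ into~$A^4$. So $B$ is a finite $A$-algebra,
  $\calG \to B^\times$ is continuous, and $B[1/\delta]$ is free with basis $g_1, \ldots, g_4$.
  When $x(\delta) \neq 0$, it follows that $B \otimes_{A,x} \Qpbar = \End(V_x)$.

  Let $\calG_0$ be the kernel of the action of~$\calG$ on $B$ modulo the maximal ideal of~$A$.
  Let $\calG'$ be the quotient of~$\calG$ obtained by replacing $\calG_0$ with its maximal pro-$p$ quotient.
  Then $\calG'$ acts on~$B$, and $H^1(\calG', V_x) = H^1(\calG, V_x)$ for $x$ as above. By class field theory,
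  $\calG'$ has finitely many topological generators $\sigma_1, \ldots, \sigma_r$.
  Consider the closed subgroup of $B^r \rtimes \calG'$ generated by the pairs $(e_i, \sigma_i)$, where
  $e_1, \ldots, e_r$ is the standard basis. Let $N$ be the quotient of~$B^r$ by the $B$-submodule generated by
  the intersection of this subgroup with~$B^r$. By construction, $\Hom_B(N, V_x)$ is the space of
  continuous cocycles $\calG' \to V_x$, which has dimension $h(x) + 2$. Hence
  \[ \dim (N \otimes_{A,x} \Qpbar) = 2h(x) + 4 \qquad \text{whenever $x(\delta) \neq 0$.} \]
  The fiber dimension of the finite $A$-module~$N$ is upper semicontinuous, so $h(y) \ge 2$.
\end{proof}

\begin{lemma} \label{L:levelone}
  If $f$ is a cuspidal eigenform of level one and weight divisible by~$4$, then $x_f(I) \neq 0$.
\end{lemma}

\begin{proof}
  By parts (1) and~(2) of Theorem~\ref{T:input}, $H^1(\calG, V_f)$ injects into
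  $H^1(\Q_p, V_f)/H^1_{\mathrm{f}}(\Q_p, V_f)$. The representation $V_f \cong V_f^*(1)$ is crystalline and pure
  of weight~$-1$ at~$p$, so its local $H^0$ and~$H^2$ vanish. Therefore $H^1(\Q_p, V_f)$ has dimension~$2$,
  and its self-orthogonal subspace $H^1_{\mathrm{f}}(\Q_p, V_f)$ has dimension~$1$.
  So $h(x_f) \le 1$, and Lemma~\ref{L:closed} applies.
\end{proof}

\begin{proposition} \label{P:torsion}
  The $\Lambda_1$-module $M/IJM$ is torsion.
\end{proposition}

\begin{proof}
  By a theorem of Harris~\cite{Harris}, the $K_m$-coinvariants of a finitely generated
  $\Lambda_1$-module of rank~$\rho$ have $\Z_p$-rank $\rho\, p^{3(m-1)} + O(p^{2m})$, with a constant that
  depends on the module. By~\eqref{E:control} and Lemma~\ref{L:closed}, the rank of the coinvariants
  of~$M/JM$ is the dimension of the Eisenstein part of $H_1(Y_m, \Qpbar)$. This is at most the number of
  cusps of~$Y_m$, which is~$O(p^{2m})$. So $M/JM$ is torsion.

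  Now let $\psi \colon M \to \Lambda$ be a $\Lambda$-linear map that vanishes on~$IJM$, and let $4 \mid k$.
  The ideal~$J$ kills the Eisenstein part of~$H_1(\Gamma, W_k)$, so Lemma~\ref{L:levelone} gives
  \[ IJ \cdot H_1(\Gamma, W_k) = J \cdot H_1(\Gamma, W_k) . \]
  By~\eqref{E:control}, the map $\psi \otimes 1 \colon M \otimes_\Lambda W_k \to W_k$ therefore vanishes on
  $J \cdot (M \otimes_\Lambda W_k)$. This says that $\psi(JM)$ kills~$W_k$. By Lemma~\ref{L:faithful},
  $\psi(JM) = 0$, and since $M/JM$ is torsion, $\psi = 0$. We have shown that
  \[ \Hom_{\Lambda_1}(M/IJM, \Lambda_1) \cong \Hom_\Lambda(M/IJM, \Lambda) = 0 , \]
  which is equivalent to the claim.
\end{proof}

\begin{theorem} \label{T:dense}
  There is an integer $c_0 \ge 1$ with the following property. Let $m > c_0$, and let $t \in \TT$
  satisfy $x_f(t) = 0$ for all good newforms~$f$ of level~$p^{2m}$. Then the image of~$tM$ in
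  $H_1(Y_{m-c_0}, \Z_p)$ is contained in $p H_1(Y_{m-c_0}, \Z_p)$.
\end{theorem}

\begin{proof}
  Let $y_1, \ldots, y_r$ generate~$M$ over~$\Lambda$. By Proposition~\ref{P:torsion}, there are $s \ge 0$
  and $\delta_i \in \Lambda_1 \setminus p\Lambda_1$ such that $p^s y_i \delta_i \in IJM$.
  These choices do not depend on $m$ or~$t$.

  Let $\chi$ have conductor~$p^m$ with $\chi(-1) = -1$. We claim that $tIJ$ kills $H_1(\Gamma, \tau_\chi)$.
  The Eisenstein part is killed by~$J$. Let $f$ be a newform that occurs in this space. Its local
  component at~$p$ is $\pi(\mu, \mu^{-1})$ with $\mu$ extending~$\chi$. So $f$ has level~$p^{2m}$ and local
  root number $\chi(-1) = -1$ at~$p$. The archimedean root number is~$-1$ as well, so the global one is~$+1$.
  If $f$ is good, then $x_f(t) = 0$. Otherwise $A_f(\Q) \otimes \Q$ is a nonzero vector space over the Hecke
  field of~$f$, and the Kummer map shows that $H^1_{\mathrm{f}}(\Q, V_f) \neq 0$.
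  By Theorem~\ref{T:input}(3), we then have $h(x_f) \ge 2$, so $x_f(I) = 0$. This proves the claim.

  By~\eqref{E:control}, every element of $tIJM \subseteq \Lambda$ therefore kills~$\tau_\chi$.
  In particular, $(t y_i) \delta_i$ kills~$\tau_\chi$. Since this holds for all~$\chi$ as above,
  Lemma~\ref{L:types} gives
  \[ v(t y_i) \ge \kappa p^m - 1 - v(\delta_i) . \]
  If $c_0$ is large enough, then the right hand side is at least $3p^{m-c_0-1}$ for all $m > c_0$.
  By~\eqref{E:deep}, each $t y_i$, and hence all of~$tM$, maps to zero in $\F_p[G/K_{m-c_0}]$.
  The theorem follows, since $H_1(Y_{m-c_0}, \Z_p)$ is saturated in $\Z_p[G/K_{m-c_0}]$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Integrals on the ordinary locus} \label{S:integrals}

Let $U$ be the affine formal scheme obtained from the projective $j$-line over~$\Z_p$ by
completing at~$p$ and removing the supersingular points. It contains the cusp. We write $R$ for its
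coordinate ring, $\Omega_R$ for the module of continuous differentials, and $U(\Qpbar)$ for the set of
points of its generic fiber. We use the following standard facts; see~\cite{Katz,Serre}.

\begin{enumerate}[(a)]\addtolength{\itemsep}{3pt}
  \item An element of $R[1/p]$ or $\Omega_R[1/p]$ lies in $R$ or~$\Omega_R$ if and only if its
        $q$-expansion is integral.
  \item Taking the quotient by the canonical subgroup defines a finite flat map
        $\varphi \colon U \to U$ of degree~$p$. It lifts Frobenius and is given by $q \mapsto q^p$.
        The canonical subgroup of order~$p^n$ defines an open immersion~$s_n$ of the generic
        fiber of~$U$ into the rigid analytic curve~$X_0(p^n)$, compatible with $q$-expansions at~$\infty$.
  \item There is a $\Z_p$-linear map $P \colon \Omega_R \to R$ given by
        \[ P\Bigl(\sum_{i \ge 1} a_i q^i \frac{dq}{q}\Bigr) = \sum_{p \nmid i} \frac{a_i}{i} q^i . \]
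        It is the limit as $r \to \infty$ of the operators $(q\, d/dq)^{(p-1)p^r - 1}$ on $p$-adic
        forms of weight~$2$.
\end{enumerate}

We identify a cusp form of weight~$2$ on~$\Gamma_0(p^n)$ with the corresponding differential on
$X_0(p^n)$ or~$J_0(p^n)$, and also with its pull-back under~$s_n$. For a divisor $Z = \sum n_x [x]$
on~$U(\Qpbar)$ and a function~$g$, we write $g(Z) = \sum n_x g(x)$, and we set
\[ Z^\flat = Z - \tfrac{1}{p} \varphi^* \varphi_* Z . \]
Comparing $q$-expansions shows that $P(dg)$ is the difference of~$g$ and its average over the fibers
of~$\varphi$, and that $P(d(P\omega)) = P\omega$. So for $g \in R$ and $\omega \in \Omega_R$,
\begin{equation} \label{E:flat}
  (P\,dg)(Z) = g(Z^\flat) \qquad\text{and}\qquad (P\omega)(Z) = (P\omega)(Z^\flat) .
\end{equation}

Integrals will be the abelian integrals defined by the $p$-adic logarithm.
A \emph{N\'eron differential} on an abelian variety is an invariant differential that extends
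to the N\'eron model.

\begin{lemma} \label{L:disk}
  Let $\omega$ be a N\'eron differential on an abelian variety~$A$ over a $p$-adic field.
  Let $\gamma$ be an analytic map from the open unit disk to~$A$, defined over a finite extension.
  Then $\gamma^* \omega = \sum b_i z^i \, dz$ with $|b_i| \le 1$, and $\int_{\gamma(0)}^{\gamma(z)} \omega$
  is obtained by integrating this series term by term.
\end{lemma}

\begin{proof}
  This is well known. Since $\omega$ remains a N\'eron differential over finite extensions, we can assume that
  $A$ has split semistable reduction and that $\gamma(0) = 0$. The map~$\gamma$ lifts to the Raynaud
  extension uniformizing~$A$~\cite{BL}. Its image in the good reduction quotient has constant reduction,
  because an abelian variety contains no rational curves. Its toric coordinates are then units on the disk,
  so they have constant reduction as well. Thus $\gamma$ takes values in the formal group of the
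  N\'eron model, where both claims are clear.
\end{proof}

Let $w$ denote the Fricke involution of~$X_0(p^n)$.

\begin{lemma} \label{L:integral}
  Let $f$ be a newform of weight~$2$ and level~$p^n$, with $n \ge 2$ and root number~$+1$.
  Then for $x \in U(\Qpbar)$,
  \[ \int_\infty^{s_n(x)} f = (Pf)(x) \qquad\text{and}\qquad \int_\infty^{w s_n(x)} f = -(Pf)(x) . \]
\end{lemma}

\begin{proof}
  Since $n \ge 2$, we have $a_i(f) = 0$ when $p \mid i$, so $d(Pf) = f$. By Lemma~\ref{L:disk}, the two sides of the
  first formula differ by a constant on each residue disk. A fiber $\varphi^*[y]$ is contained in one
  residue disk, and every residue disk contains such a fiber. So it suffices to show that both sides
  sum to zero over~$\varphi^*[y]$. For the right hand side this follows from~\eqref{E:flat}.
  For the left hand side, let $\beta \colon X_0(p^n) \to X_0(p^{n-1})$ be the degeneracy map
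  given by $q \mapsto q^p$. Then
  \[ (s_n)_* \varphi^*[y] - p[\infty] = \beta^*\bigl([s_{n-1}(y)] - [\infty]\bigr) , \]
  and $\beta_* f = 0$ because $f$ is new. The second formula follows from the first, since $w^* f = -f$
  and $[w\infty] - [\infty]$ is torsion.
\end{proof}

Next we show that the N\'eron differentials separate many points modulo~$p$.
By Lemma~\ref{L:disk} and~(a), a N\'eron differential on $J_0(p^n)$ over~$\Q_p$ gives an element of~$\Omega_R$.

\begin{lemma} \label{L:ample}
  There is an integer $c_1 \ge 2$ with the following property. If $\fb \subsetneq R$ is an ideal containing~$p$
  with $\dim_{\F_p} R/\fb \le p^{n-c_1}$, then the N\'eron differentials on~$J_0(p^n)$ map
  onto~$\Omega_R/\fb\Omega_R$.
\end{lemma}

\begin{proof}
  Fix a prime $r \ge 5$ different from~$p$, and take $c_1$ with $p^{c_1-2} > r^2$. Let $\calX$ be the regular
  model over~$\Z_p$ of the modular curve of level $\Gamma_1(r) \cap \Gamma_0(p^n)$~\cite{KM,Edixhoven}.
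  Its special fiber~$\calX_s$ has $n+1$ components, all of which pass through every supersingular point.
  At such a point, $\calX_s$ has the equation
  \[ (x^{p^n} - y)(x - y^{p^n}) \prod_{a=1}^{n-1} \bigl(x^{p^{a-1}} - y^{p^{n-a-1}}\bigr)^{p-1} = 0 \]
  by~\cite[Theorem~13.4.7]{KM}. Let $C_0$ be the component $y = x^{p^n}$, which corresponds to the canonical
  subgroup, and let $C_1$ be the reduced component $y = x^{p^{n-2}}$. The scheme $C_0 \cap C_1$ has length
  at least~$p^{n-2}$. The complement of the supersingular points in~$C_0$ lies in the smooth locus of~$\calX_s$.
  It is the special fiber of the ordinary locus of~$X_1(r)$, whose ring we denote by~$R'$.
  The ideal~$\fb R'$ defines on it a divisor~$D$ with $\deg D \le r^2 p^{n-c_1} < p^{n-2}$.

  Let $u \in H^0(\calX_s, \calO(D))$. Then $u$ is constant on~$C_1$. After subtracting this constant, the
  restriction of~$u$ to~$C_0$ vanishes on $C_0 \cap C_1$ and has fewer than~$p^{n-2}$ poles, so it is zero.
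  Hence $H^0(\calX_s, \calO(D)) = H^0(\calX_s, \calO)$. By Serre duality, this means that
  $H^0(\calX_s, \omega) \to \omega|_D$ is surjective, where $\omega$ is the dualizing sheaf.
  Since $\calX$ is regular and $C_0$ has multiplicity one, Raynaud's theorems~\cite[Chapter~9]{BLR} show that
  $H^0(\calX, \omega)$ surjects onto $H^0(\calX_s, \omega)$ and is the module of N\'eron differentials on the
  Jacobian of the generic fiber. So these differentials map onto $\Omega_{R'}/\fb\Omega_{R'}$.

  The trace down to~$X_0(p^n)$ is induced by a homomorphism of Jacobians, so it preserves N\'eron differentials.
  On the ordinary loci it is the $R$-linear map $\Omega_{R'} = \Hom_R(R', \Omega_R) \to \Omega_R$.
  This map is surjective, because $R'$ is finite and flat over~$R$ and so has $R$ as a direct summand.
\end{proof}

We can now prove the key result. Note that there is no condition on how close to each other the points of~$Z$ are.

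\begin{theorem} \label{T:key}
  There is an integer $c \ge 2$ with the following property. Let $Z$ be a divisor on~$U(\Qpbar)$ that is
  invariant under $\Gal(\Qpbar/\Q_p)$, and assume that
  \begin{enumerate}[\upshape(1)]\addtolength{\itemsep}{3pt}
    \item the support of~$Z$ has at most $p^{2m-c}$ points, and
    \item $(Pf)(Z) = 0$ for all good newforms~$f$ of level~$p^{2m}$.
  \end{enumerate}
  Then $Z^\flat = 0$.
\end{theorem}

\begin{proof}
  Take $c = 2c_0 + c_1 + 2$, and assume that $Z^\flat \neq 0$. Then $2m \ge c$, so $m' = m - c_0$ is positive.
  The functional $g \mapsto g(Z^\flat)$ on~$R$ is nonzero, bounded and $\Q_p$-valued. Multiply it by
  a power of~$p$ to obtain a surjection $\lambda \colon R \to \Z_p$, and set $\Phi = \lambda \circ P$.
  By~\eqref{E:flat}, we have $\Phi(dg) = \lambda(g)$, so $\Phi \colon \Omega_R \to \Z_p$ is surjective.
  By~\eqref{E:flat} and~(2), its linear extension kills the good newforms of level~$p^{2m}$.

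  We first show that $\Phi(\eta)$ is a unit for some N\'eron differential~$\eta$ on~$J_0(p^{2m'})$.
  Let $\fc \subset R$ be the ideal of functions that vanish on the support of~$Z^\flat$. Then $R/\fc$ is
  free over~$\Z_p$, of rank at most $p^{2m-c+1}$. Let $\fb$ be generated by~$p$ and the $p$th powers of the
  elements of~$\fc$. Since $R/pR$ is a Dedekind domain,
  \[ \dim_{\F_p} R/\fb \le p^{2m-c+2} = p^{2m'-c_1} . \]
  For $b \in \fc$ and $\omega \in \Omega_R$, the $q$-expansions show that $P(b^p \omega) \equiv b^p P\omega \bmod pR$.
  As $\lambda(\fc) = 0$, the reduction of~$\Phi$ modulo~$p$ factors through $\Omega_R/\fb\Omega_R$.
  So Lemma~\ref{L:ample} provides~$\eta$.

  Next we represent $\Phi$ by a Hecke operator. Let $L$ be the $\Z_p$-span of the functionals $h \mapsto a_i(h)$,
  for $p \nmid i$, on $S_2(\Gamma_0(p^{2m}), \Q_p)$. It is finitely generated. If all these functionals
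  are integral on~$h$, then $Ph \in R$ by~(a), so $\Phi(h) \in \Z_p$. By duality, the restriction of~$\Phi$
  lies in~$L$. So there is a $\Z_p$-linear combination~$t$ of operators~$T_i$ with $p \nmid i$ such that
  \[ \Phi(h) = a_1(th) \qquad \text{for all $h \in S_2(\Gamma_0(p^{2m}), \Q_p)$.} \]
  For good~$f$ of level~$p^{2m}$ we get $x_f(t) = \Phi(f) = 0$, so Theorem~\ref{T:dense} applies to~$t$.

  The quotient of~$Y_{m'}$ by the diagonal torus of~$G$ is~$Y_0(p^{2m'})$, and the quotient map is Hecke equivariant.
  On the identity component it gives the map $\pi \colon X(p^{m'}) \to X_0(p^{2m'})$, $z \mapsto z/p^{m'}$.
  For $l \ge m'$, the group $\Gamma(p^{m'})/\Gamma(p^l)$ is generated by parabolic elements, so $X(p^l) \to X(p^{m'})$ has
  no nontrivial unramified subcover and is surjective on~$H_1$. By compactness, the image of~$M$ in
  $H_1(X_0(p^{2m'}), \Z_p)$ therefore contains the image of~$\pi_*$.
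  Choose a $\Z$-linear combination~$t_0$ of the~$T_i$ whose coefficients agree with those of~$t$ modulo~$p$.
  By Theorem~\ref{T:dense}, the homomorphism $t_0 \circ \pi_*$ from the Jacobian of~$X(p^{m'})$ to~$J_0(p^{2m'})$
  kills the $p$-torsion. So $t_0 \circ \pi_* = p u$ for a homomorphism~$u$.

  The Tate curve maps the open unit disk to~$X(p^{m'})$, in such a way that the composition with~$\pi$ is the
  $q$-disk at~$\infty$ on~$X_0(p^{2m'})$. The pull-back of $u^* \eta$ to this disk is the $q$-expansion of $t_0 \eta/p$,
  and it is integral by Lemma~\ref{L:disk}. So $\Phi(\eta) \equiv a_1(t_0 \eta) \equiv 0 \bmod p$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Bounding the degree of an isogeny} \label{S:proof}

Let $F$ be a number field of degree~$d$, and consider a cyclic isogeny of degree~$p^n$ between
non-CM elliptic curves over~$F$. We factor it into isogenies of degree~$p$,
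\[ E_0 \to E_1 \to \cdots \to E_n , \]
and set $j_i = j(E_i)$. We call an embedding $\iota \colon F \to \Qpbar$ \emph{forward} if the $\iota j_i$
lie in~$U(\Qpbar)$ and $\iota j_{i+1} = \varphi(\iota j_i)$ for all~$i$. We call it \emph{backward} if it is
forward for the dual chain.

Since the curves have no CM, distinct cyclic subgroups of one of them give distinct $j$-invariants. This has
the following consequences. The point $x_{a,b} \in X_0(p^{b-a})$ given by $E_a \to E_b$ is determined by $j_a$
and~$j_b$. The fiber of~$\varphi$ through a point $\iota j_i \in U(\Qpbar)$ consists of $p$ distinct points.
Finally, $\iota j_i$ is not periodic under~$\varphi$, so no step of the chain can be both forward and backward.

\begin{proposition} \label{P:monotone}
  If every embedding $F \to \Qpbar$ is forward or backward, then $p^n < p^{c+3} d$.
\end{proposition}

\begin{proof}
  Assume that $d \le p^{n-c-3}$. Define
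  \[ A_i = \{\iota j_i : \text{$\iota$ forward}\} \qquad\text{and}\qquad B_i = \{\iota j_i : \text{$\iota$ backward}\} . \]
  We also regard these sets as reduced divisors; they are invariant under $\Gal(\Qpbar/\Q_p)$. For $a < b$,
  the set of conjugates of~$x_{a,b}$ over~$\Q$ is the disjoint union of $s_{b-a}(A_a)$ and $w s_{b-a}(B_b)$.
  Their sum, minus the appropriate multiple of~$\infty$, gives a rational point on~$J_0(p^{b-a})$.
  The integral of a good newform~$f$ of level~$p^{b-a}$ vanishes at this point, so when $b - a \ge 2$,
  Lemma~\ref{L:integral} gives $(Pf)(A_a - B_b) = 0$. By Theorem~\ref{T:key},
  \begin{equation} \label{E:relation}
    A_a^\flat = B_b^\flat \qquad \text{if $b - a$ is even and $\#A_a + \#B_b \le p^{b-a-c}$.}
  \end{equation}

  First suppose that embeddings of both kinds occur. Let $b \in \{n-1, n\}$ be even.
  Since $\#A_a + \#B_b \le d$, we can use~\eqref{E:relation} with $a = 0$ and $a = 2$ to get $A_0^\flat = A_2^\flat$.
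  Let $a \le n-2$. An embedding that agrees with a backward embedding on $j_{a+1}, \ldots, j_n$ is itself
  backward, so the two agree on~$j_a$. Hence $j_a \in \Q(j_{a+1}, \ldots, j_n)$. Two forward embeddings that agree
  on~$j_{a+1}$ agree on this field, so $\varphi$ is injective on~$A_a$. It follows that $\varphi$ maps the support
  of~$A_a^\flat$ onto~$A_{a+1}$. We conclude that $A_1 = A_3 = \varphi^2(A_1)$. But then the nonempty finite
  set~$A_1$ contains a periodic point of~$\varphi$, a contradiction.

  So after possibly dualizing the chain, all embeddings are forward and all~$B_b$ are empty.
  We show by induction that $\#A_a \le d/p^a$ for all $a \le n - c$. This is clear for $a = 0$. If it holds for some
  $a < n - c$, choose $b \in \{n-1, n\}$ with $b - a$ even. Then \eqref{E:relation} gives $A_a^\flat = 0$.
  So $A_a$ is a union of fibers of~$\varphi$, and $\#A_{a+1} = \#A_a/p$. For $a = n - c$ we obtain
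  $\#A_a < 1$, which is absurd.
\end{proof}

It remains to bring a general chain into this form. This is a local question.

\begin{lemma} \label{L:local}
  Let $\iota \colon F \to \Qpbar$ induce a place of ramification index~$e_\iota$.
  \begin{enumerate}[\upshape(1)]\addtolength{\itemsep}{3pt}
    \item If $\iota j_0 \notin U(\Qpbar)$, then $p^{\lfloor n/2 \rfloor} \le 96 e_\iota$.
    \item Otherwise there is an index~$a$ such that $\iota$ is forward for $E_0 \to \cdots \to E_a$ and backward
          for $E_a \to \cdots \to E_n$, and $p^{\min\{a, n-a\}}$ divides $96 p e_\iota$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We work over the field obtained by adjoining $E_0[4]$ to the completion of~$F$. There the curves
  are semistable, and the ramification index~$e'$ divides~$96 e_\iota$.

  In case~(1) the reduction is supersingular. Let $\nu(E) \in (0, 1]$ be the truncated valuation of the
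  Hasse invariant of such a curve~$E$, where $p$ has valuation~$1$. If $C \subset E$ has order~$p$ and is not
  canonical (this includes the case that $E$ has no canonical subgroup), then $\nu(E/C) \le \nu(E)/p$, and $E[p]/C$
  is the canonical subgroup of~$E/C$~\cite[Theorem~3.10.7]{Katz}. So in a cyclic isogeny, each non-canonical step
  is followed by another one. We can assume that $k = \lfloor n/2 \rfloor \ge 1$. At least one of the two isogenies
  $E_k \to E_{k \pm 1}$ is non-canonical. Continuing in this direction for $k$ steps, we reach a curve~$E$ with
  $1/e' \le \nu(E) \le p^{-k}$.

  In case~(2) the reduction is ordinary or multiplicative. The Tate module of each~$E_i$ is an extension of an
  unramified module of rank one by a submodule of rank one, which gives the canonical subgroups.
  An isogeny of degree~$p$ has canonical kernel if and only if its dual does not. So again
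  each non-canonical step is followed by another one, which gives~$a$. Let $k = \min\{a, n-a\}$ and assume $k \ge 1$.
  Then $E_a[p^k]$ is the direct sum of the kernels of $E_a \to E_{a \pm k}$. Both are Galois stable and meet the canonical
  subgroup trivially, so both inject into the unramified quotient. By the Weil pairing, inertia acts
  trivially on the $p^k$th roots of unity. Hence $p^{k-1}$ divides~$e'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
  If case~(1) of Lemma~\ref{L:local} occurs for some embedding, then $p^n \le p (96 e)^2$.
  Otherwise define $r$ by $p^r = p^2 e_p$. By case~(2), the index~$a$ of every embedding satisfies
  $a \le r$ or $a \ge n - r$. If $n \le 2r$, there is nothing to prove. If $n > 2r$, then
  Proposition~\ref{P:monotone} applies to the chain $E_r \to \cdots \to E_{n-r}$, and we get
  $p^n < p^{c+7} e_p^2\, d$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

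\section{Examples of linear growth} \label{S:examples}

The points of~$X_0(p^n)$ above a rational $j$-invariant have degree~$O(p^n)$, but their fields of definition
are usually highly ramified at~$p$. To obtain unramified examples, we use the fibers of a modular unit instead.

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
  The lower bound follows from Theorem~\ref{T:main}. For the upper bound, consider the function
  \[ g(z) = \frac{\Delta(z)^{p-1} \Delta(p^{n-1} z)}{\Delta(p^n z)^p} \in \Q(X_0(p^n)) . \]
  Its order at a cusp with denominator~$p^i$ is a positive multiple of
  \[ p - 1 + p^{2\min\{i, n-1\} - (n-1)} - p^{2i + 1 - n} , \]
  which is $p - 1$ for $i < n$. So $g$ vanishes at all cusps other than~$\infty$, and its degree is its pole order
  $k = p^{n+1} - p^{n-1} - p + 1$ at~$\infty$. Note that $k$ is prime to~$p$ and divisible by~$p-1$.

  The $q$-expansion of~$g$ is integral and congruent to~$\Delta^{-k}$ modulo~$p$. Since the Hasse invariant has
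  $q$-expansion~$1$, we have $\Delta^{1-p} \equiv H(j) \bmod p$ for a polynomial $H \in \F_p[j]$ of degree~$p-1$
  whose roots are the supersingular invariants. So the reduction of $s_n^* g$ is the polynomial $H^{k/(p-1)}$
  of degree~$k$. It has at most $p - 2$ nonzero critical values, so there is $\alpha \in \F_{p^2}^\times$ that is not a
  critical value. The same is then true of~$\alpha^p$.

  Let $K$ be a quadratic field in which $p$ is inert, and let $a$ be an integer of~$K$ that reduces to~$\alpha$.
  For either embedding of~$K$ into~$\Qpbar$, Hensel's Lemma gives $k$ distinct solutions of $s_n^* g = a$
  in~$U(\Qpbar)$ that are defined over unramified extensions of~$\Q_p$. They account for the whole fiber~$g^{-1}(a)$.
  So each point of this fiber is non-cuspidal, has degree at most $2k < 2p^{n+1}$, and has a field of
  definition that is unramified at~$p$. There are infinitely many choices for~$a$, and only finitely many
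  CM points of bounded degree.
\end{proof}

\begin{remark} \label{R:nonsplit}
  Suppose that the Galois image on~$E[p^m]$, for a non-CM curve~$E$ over a field of degree~$d_0$, lies in the
  normalizer of a non-split Cartan subgroup. The image becomes scalar over an extension of degree~$O(p^m)$,
  and there a curve isogenous to~$E$ has a cyclic isogeny of degree~$p^{2m}$. A linear bound for all number fields
  would therefore imply that non-cuspidal non-CM points on $X_{\mathrm{ns}}^+(p^m)$ have degree $\gg p^m$.
  The newforms occurring in the Jacobians of these curves have root number~$-1$, so our method does not apply to them.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{An application to Galois images} \label{S:image}

In this section, `bounded' and the implied constants refer to dependence on $p$ and~$e$ only.

\begin{proof}[Proof of Theorem~\ref{T:image}]
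  The projective image is open in~$G$ by Serre's theorem. Its intersection with~$K_1$ is a torsion-free
  pro-$p$ group of rank at most~$3$, so the image has a uniform open subgroup $H \subseteq K_1$ of bounded
  index~\cite[Theorems 3.10 and~4.5]{DDMS}. Then $\fh = \log H$ is a Lie lattice in $\mathfrak{pgl}_2(\Q_p)$.

  At the given place, a subgroup of bounded index of the inertia group acts on~$T_p E$ by triangular matrices
  whose diagonal entries are the cyclotomic and the trivial character. The cyclotomic character maps inertia onto a
  subgroup of~$\Z_p^\times$ of index at most~$e$. Hence there are a basis of $T_p E \otimes \Q_p$ and
  a bounded $s \ge 0$ such that $p^s \Theta \in \fh$, where $\Theta$ is the class of $\operatorname{diag}(1, 0)$.

  The operator $\ad \Theta$ has eigenvalues $0$, $1$, $-1$, with eigenvectors $\Theta$ and the matrix units
  $e_{12}$, $e_{21}$. The projections onto the eigenlines are polynomials in~$\ad \Theta$ over~$\Z_p$
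  of degree~$2$, so they preserve~$\fh$ after multiplication by~$p^{2s}$. The sum
  \[ \fh' = p^{s_0} \Z_p \Theta + p^a \Z_p e_{12} + p^b \Z_p e_{21} \]
  of the intersections of~$\fh$ with the eigenlines therefore satisfies $p^{2s} \fh \subseteq \fh' \subseteq \fh$.
  We have $s_0 \le s$, and taking brackets shows that $0 \le s_0 \le a + b$. Conjugation preserves volume in the Lie algebra, so
  \[ [G : H] \ll p^{s_0 + a + b} \ll p^{a+b} . \]

  The subgroup $\exp(p^{2s+1} \fh)$ has bounded index in~$H$. It is contained in $\exp(p \fh')$, and so in the image of the
  unit group of the order $\left(\begin{smallmatrix} \Z_p & p^a \Z_p \\ p^b \Z_p & \Z_p \end{smallmatrix}\right)$.
  This group stabilizes the lattices $\Z_p \oplus p^i \Z_p$ for $-a \le i \le b$. So these lattices are Galois stable
  over an extension~$F'/F$ of bounded degree. They define a cyclic isogeny of degree~$p^{a+b}$ between
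  curves over~$F'$ that are isogenous to~$E$. The ramification indices of~$F'$ above~$p$ are bounded, and
  Theorem~\ref{T:main} gives $p^{a+b} \ll d$.
\end{proof}

The curves constructed in Section~\ref{S:examples} are potentially ordinary above~$p$, and their projective
images have index at least~$p^n$. So the dependence on~$d$ in Theorem~\ref{T:image} cannot be improved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
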